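\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{S^{n-1}}
\newcommand{\Ke}{\mathcal K^n_e}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\title[The even logarithmic Minkowski problem]
{A short solution of the even logarithmic Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of B\"or\"oczky, Lutwak, Yang and
Zhang that characterizes the cone-volume measures of origin-symmetric
convex bodies. The main estimate comes from a single circumscribed
parallelotope, whose normals are chosen greedily.
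\end{abstract}

\maketitle

\section{Introduction}

By a {\it convex body} we mean a compact convex subset of $\rn$ with
interior points. Minkowski's classical problem is to recover a polytope
from the normals and the areas of its facets. In the logarithmic
version, the area of a facet is replaced by the volume of the cone that
joins the facet to the origin.

For a general convex body $K$ with the origin in its interior, these
data are recorded by the {\it cone-volume measure},
\begin{equation}\label{def}
V_K(\omega)=\frac1n\int_{\nu_K^{-1}(\omega)} z\cdot\nu_K(z)\,d\cH^{n-1}(z),
\qquad \omega\subset\sn\text{ Borel}.
\end{equation}
Here $\cH^k$ is $k$-dimensional Hausdorff measure, and $\nu_K(z)$ is the
outer unit normal at $z\in\partial K$, wherever it is unique.

\vskip 6pt
\noindent
{\bf Even logarithmic Minkowski problem.}
Which even measures on $\sn$ have the form $V_K$, with $K$ an
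origin-symmetric convex body?
\vskip 6pt

The question goes back to Firey \cite{Fir} and is the case $p=0$ of
Lutwak's $L_p$-Minkowski problem \cite{Lut}. The answer involves the mass
carried by subspaces. For a subspace $\xi$ we abbreviate
$\mu(\xi\cap\sn)$ to $\mu(\xi)$, and we call $\xi$ {\it proper} if
$0<\dim\xi<n$.

\begin{defi}
A finite Borel measure $\mu$ on $\sn$ satisfies the {\it subspace
concentration condition} if
\begin{equation}\label{scc}
\mu(\xi)\le\frac{\dim\xi}{n}\,\mu(\sn)
\end{equation}
for all proper subspaces $\xi$, and if each $\xi$ giving equality has a
complementary subspace $\xi'$ such that $\mu$ is concentrated on
$\xi\cup\xi'$.
\end{defi}

Our purpose is to give a simpler proof of the following theorem of
B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}.

\begin{theo}\label{main}
Let $\mu$ be a non-zero finite even Borel measure on $\sn$. Then
$\mu=V_K$ for some origin-symmetric convex body $K$ in $\rn$ if and only
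if $\mu$ satisfies the subspace concentration condition.
\end{theo}

The discrete planar case is due to Stancu \cite{Sta}. For symmetric
polytopes, \eqref{scc} was proved by Henk, Sch\"urmann and Wills
\cite{HSW} and by He, Leng and Li \cite{HLL}. Necessity was extended to
bodies with centroid at the origin by Henk and Linke \cite{HL} and by
B\"or\"oczky and Henk \cite{BH}, and sufficiency was extended to non-even
measures by Chen, Li and Zhu \cite{CLZ}. Uniqueness, which is not
considered here, is the subject of the recent work \cite{OAI,LSX} on the
logarithmic Brunn--Minkowski inequality. For further background see the
survey \cite{Bor}.

As in \cite{BLYZ}, the solution is found by minimizing a logarithmic
functional, and the main difficulty is to show that a minimizer exists.
The simplifications are in two places.

The first is the case where \eqref{scc} is always strict. In \cite{BLYZ}
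the bodies of a minimizing sequence are replaced by John ellipsoids and
then by cross-polytopes. The sphere is partitioned according to a
limiting frame, and the masses of the pieces are rebalanced by a
numerical lemma. B\"or\"oczky and De \cite[Section 2]{BD} made that
argument quantitative for bodies with reflection symmetries, assuming
bounds on the mass of tubes around subspaces. We also use tubes, but need
none of the other steps. We minimize the support function on the sphere,
then outside a tube around the direction found, then outside a tube
around the span of the first two directions, and so on. The $n$ minimum
values bound the volume from above and the logarithmic integral from
below (Lemma~\ref{greedy}). The selection is modeled on the greedy
algorithm for matroids \cite{Edm}. Greedy selection, compactness and
telescoping were combined earlier for Brascamp--Lieb inequalities by
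Bennett, Carbery, Christ and Tao \cite[Section 5]{BCCT}, and the link
between \eqref{scc} and matroids is studied in \cite{BaH}.

The second is the case of equality in \eqref{scc}. In \cite{BLYZ} two
solutions of lower dimension are combined, and the cone-volume measure of
an oblique direct sum is computed on its boundary. We carry out the
induction on minimizers instead, so that one inclusion replaces that
computation (Lemma~\ref{attained}). This parallels the factorization
through critical subspaces in \cite{CLL,BCCT}.

The two remaining steps are shortened forms of known arguments.
Lemma~\ref{euler} is from \cite{BLYZ}. We prove it directly, without
Aleksandrov's variational lemma, by a one-sided version of the pointwise
differentiation of Huang, Lutwak, Yang and Zhang \cite{HLYZ}. Necessity
rests, as in \cite{BLYZ,BH}, on the concavity of section volumes, but we
need neither the symmetrization of \cite{BLYZ} nor the Gauss--Green
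theorem used in \cite{BH}. The only results assumed are the textbook
facts listed in the next section.

\section{Preliminaries}

Our general reference is Schneider \cite{Sch}. Write $o$ for the origin,
$B$ for the Euclidean unit ball, $V$ for volume, and $\Ke$ for the class
of origin-symmetric convex bodies in $\rn$. The support function and the
norm of $K\in\Ke$ are
\[
h_K(u)=\max_{x\in K}x\cdot u,\qquad
\|x\|_K=\min\{\lambda\ge0: x\in\lambda K\}.
\]
If $P$ is the orthogonal projection onto a subspace $\xi$, then
$h_{PK}=h_K$ on $\xi$. For a body in a subspace, the boundary, the
interior and the volume are taken in that subspace.

The set $\partial'K$ of boundary points with a unique outer unit normal
has full $\cH^{n-1}$-measure in $\partial K$. Define a measure $\sigma_K$
on $\partial K$ by $d\sigma_K(z)=z\cdot\nu_K(z)\,d\cH^{n-1}(z)$. By
\eqref{def}, $V_K$ is the image of $\frac1n\sigma_K$ under $\nu_K$. It is
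even, and $V_{\lambda K}=\lambda^nV_K$ for $\lambda>0$. The map
$(r,z)\mapsto rz$ on $(0,\infty)\times\partial K$ has Jacobian
$r^{n-1}z\cdot\nu_K(z)$, which gives the usual formula for {\it polar
coordinates}: for Borel $\varphi\ge0$,
\begin{equation}\label{polar}
\int_{\rn}\varphi(x)\,dx
=\int_{\partial K}\int_0^\infty\varphi(rz)\,r^{n-1}\,dr\,d\sigma_K(z).
\end{equation}
In particular, $V_K(\sn)=V(K)$, and for $L\in\Ke$,
\begin{equation}\label{volume}
V(L)=\frac1n\int_{\partial K}\|z\|_L^{-n}\,d\sigma_K(z).
\end{equation}

The {\it Brunn--Minkowski theorem} says that for non-empty compact convex
sets $C_0,C_1\subset\R^k$, the function
$\cH^k((1-\lambda)C_0+\lambda C_1)^{1/k}$ is concave in
$\lambda\in[0,1]$. Moreover, if $C_0$, $C_1$ and $\frac12C_0+\frac12C_1$
have the same positive volume, then $C_1$ is a translate of $C_0$.

By {\it Blaschke's selection theorem}, a uniformly bounded sequence of
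convex bodies has a subsequence that converges to a compact convex set in
the Hausdorff metric. The support functions then converge uniformly on
$\sn$, and the volumes converge.

\section{The variational problem}

Call a Borel measure $\mu$ on $\sn$ {\it normalized} if $\mu(\sn)=n$. For
such a measure \eqref{scc} reads $\mu(\xi)\le\dim\xi$, and the functional
\[
\Phi_\mu(K)=\int_{\sn}\log h_K\,d\mu-\log V(K),\qquad K\in\Ke,
\]
is continuous and invariant under dilations.

\begin{lemma}\label{euler}
Let $\mu$ be even and normalized. If $K$ minimizes $\Phi_\mu$ on $\Ke$
and $V(K)=n$, then $V_K=\mu$.
\end{lemma}

\begin{proof}
Fix an even continuous function $g$ on $\sn$. For $t>0$, let
\[
K_t=\{x: x\cdot u\le e^{tg(u)}h_K(u)\text{ for all }u\in\sn\}\in\Ke.
\]
Since $h_{K_t}\le e^{tg}h_K$ and $\Phi_\mu(K_t)\ge\Phi_\mu(K)$,
\begin{equation}\label{upper}
V(K_t)\le n\exp\Big(t\int_{\sn}g\,d\mu\Big).
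\end{equation}

Let $z\in\partial'K$, and choose $u_t$ attaining the maximum in
\[
\|z\|_{K_t}=\max_{u\in\sn}e^{-tg(u)}\,\frac{z\cdot u}{h_K(u)}.
\]
As $t\to0$, the function being maximized converges uniformly to
$z\cdot u/h_K(u)$, whose only maximum point is $\nu_K(z)$. Hence
$u_t\to\nu_K(z)$. Also $\|z\|_{K_t}\le e^{-tg(u_t)}$, so
\[
\frac{\|z\|_{K_t}^{-n}-1}{nt}\ge\frac{e^{ntg(u_t)}-1}{nt}\ge g(u_t)
\longrightarrow g(\nu_K(z)).
\]
The left side is at least $\min g$. Thus \eqref{upper}, \eqref{volume}
and Fatou's lemma give
\[
n\int_{\sn}g\,d\mu\ge\liminf_{t\to0^+}\frac{V(K_t)-V(K)}{t}
\ge\int_{\partial K}g(\nu_K)\,d\sigma_K=n\int_{\sn}g\,dV_K.
\]
Replacing $g$ by $-g$ shows that equality holds. Both measures are even,
so they coincide.
\end{proof}

\section{Necessity of subspace concentration}

\begin{theo}\label{necessity}
If $K\in\Ke$, then $V_K$ satisfies the subspace concentration condition.
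\end{theo}

\begin{proof}
Let $\xi$ be a proper subspace of dimension $m$, let $P$ be the
orthogonal projection onto $\xi$, and let $D=PK$. For $y\in D$, put
\[
F(y)=\{w\in\xi^\perp: y+w\in K\},\qquad f(y)=\cH^{n-m}(F(y)).
\]
The convexity of $K$ gives
\begin{equation}\label{sections}
(1-\lambda)F(y)+\lambda F(y')\subset F((1-\lambda)y+\lambda y'),
\qquad 0\le\lambda\le1.
\end{equation}
By the Brunn--Minkowski theorem, $f^{1/(n-m)}$ is concave on $D$, and so
$f$ is continuous on $\intr D$. Since $f$ is also even,
$f(r\theta)\ge f(\theta)$ for $\theta\in\partial D$ and $0\le r\le1$.
Fubini's theorem and \eqref{polar}, applied to $D$ in $\xi$, yield
\begin{equation}\label{whole}
V(K)=\int_{\partial D}\int_0^1f(r\theta)\,r^{m-1}\,dr\,d\sigma_D(\theta)
\ge\frac1m\int_{\partial D}f\,d\sigma_D.
\end{equation}

Let $X=\{z\in K:Pz\in\partial D\}\subset\partial K$, and let $Z$ be the
union of the segments from $o$ to the points of $X$. If
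$u=\nu_K(z)\in\xi$, then $Pz\cdot u=h_K(u)=h_D(u)$, so $z\in X$. The
section of $Z$ over $r\theta$, for $\theta\in\partial D$ and $0<r\le1$,
is $rF(\theta)$. Using \eqref{polar} first for $K$ and then for $D$, we
get
\begin{align*}
V_K(\xi)\le\frac1n\sigma_K(X)=V(Z)
&=\int_{\partial D}\int_0^1r^{n-m}f(\theta)\,r^{m-1}\,dr\,d\sigma_D(\theta)\\
&=\frac1n\int_{\partial D}f\,d\sigma_D.
\end{align*}
Together with \eqref{whole}, this proves $V_K(\xi)\le\frac mnV(K)$.

Suppose that $V_K(\xi)=\frac mnV(K)$. Then \eqref{whole} is an equality.
For $\sigma_D$-almost every $\theta$, the continuous function
$r\mapsto f(r\theta)$ is therefore constant on $[0,1)$. Hence $f=f(o)$
almost everywhere in $D$, and by continuity everywhere in $\intr D$.

For $y\in\intr D$ we have $\frac12F(y)+\frac12F(-y)\subset F(o)$, and the
three sections have the same positive volume. By the Brunn--Minkowski
theorem and its equality case, they are translates of one another. Write
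$F(y)=F(o)+A(y)$, with $A(y)\in\xi^\perp$. A non-empty compact set
contains no translate of itself by a non-zero vector, so \eqref{sections}
forces
\[
(1-\lambda)A(y)+\lambda A(y')=A((1-\lambda)y+\lambda y').
\]
As $A(o)=o$, the map $A$ extends to a linear map $\xi\to\xi^\perp$. Its
graph $\eta=\{y+Ay:y\in\xi\}$ is complementary to $\xi^\perp$, and
\[
K=(D+\xi^\perp)\cap(F(o)+\eta),
\]
because both sides are convex bodies that project onto $D$ and have the
same sections over $\intr D$. Each $z\in\partial'K$ lies on the boundary
of one of these two cylinders, so $\nu_K(z)$ is orthogonal to $\xi^\perp$
or to $\eta$. Thus $V_K$ is concentrated on $\xi\cup\eta^\perp$, and
$\eta^\perp$ is complementary to $\xi$.
\end{proof}

\section{Bounding the logarithmic functional from below}

Throughout this section $\mu$ is normalized and
\begin{equation}\label{strict}
\mu(\xi)<\dim\xi\qquad\text{for all proper subspaces }\xi.
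\end{equation}
Denote the complement of the $\eps$-tube around $\xi$ by
\[
\Omega_\eps(\xi)=\{u\in\sn:\dist(u,\xi)\ge\eps\}.
\]

\begin{lemma}\label{tubes}
There is an $\eps\in(0,1)$ such that, for all proper subspaces $\xi$,
\[
\mu(\Omega_\eps(\xi))\ge(1+\eps)(n-\dim\xi).
\]
\end{lemma}

\begin{proof}
Otherwise the inequality fails for some $\eps_j\to0$ and proper subspaces
$\xi_j$. We may assume that the $\xi_j$ have a common dimension $m$ and
converge to a subspace $\xi$. Every $u\in\sn\setminus\xi$ lies in
$\Omega_{\eps_j}(\xi_j)$ for all large $j$. By Fatou's lemma,
\[
n-\mu(\xi)\le\liminf_{j\to\infty}\mu(\Omega_{\eps_j}(\xi_j))\le n-m,
\]
contrary to \eqref{strict}.
\end{proof}

\begin{lemma}\label{greedy}
Let $\eps$ be as in Lemma~\ref{tubes}. If $K\in\Ke$ and
$\min_{\sn}h_K=1$, then
\[
\int_{\sn}\log h_K\,d\mu\ge(1+\eps)\log\big((\eps/2)^nV(K)\big).
\]
\end{lemma}

\begin{proof}
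Put $\Omega_0=\sn$. For $k=1,\dots,n$ in turn, choose a minimum point
$u_k$ of $h_K$ on $\Omega_{k-1}$, and put
\[
a_k=h_K(u_k),\qquad
\Omega_k=\Omega_\eps(\operatorname{span}\{u_1,\dots,u_k\}).
\]
The sets $\Omega_0\supset\dots\supset\Omega_{n-1}$ are compact and
non-empty, so the choices can be made, and $1=a_1\le\dots\le a_n$.

Each $u_k$ is at distance at least $\eps$ from the span of its
predecessors, so $|\det(u_1,\dots,u_n)|\ge\eps^n$. Since $K$ lies in the
parallelotope $\{x:|x\cdot u_k|\le a_k\text{ for all }k\}$,
\begin{equation}\label{box}
V(K)\le(2/\eps)^n\,a_1\cdots a_n.
\end{equation}

On the other hand, $h_K\ge a_{k+1}$ on $\Omega_k$. These sets are nested
and $a_1=1$, so on all of $\sn$,
\[
\log h_K\ge\sum_{k=1}^{n-1}\mathbf 1_{\Omega_k}\log\frac{a_{k+1}}{a_k}.
\]
Integrating and applying Lemma~\ref{tubes}, we obtain
\[
\int_{\sn}\log h_K\,d\mu
\ge(1+\eps)\sum_{k=1}^{n-1}(n-k)\log\frac{a_{k+1}}{a_k}
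=(1+\eps)\log(a_1\cdots a_n).
\]
Now use \eqref{box}.
\end{proof}

\begin{theo}\label{strictmin}
If $\mu$ is normalized and satisfies \eqref{strict}, then $\Phi_\mu$
attains its minimum on $\Ke$.
\end{theo}

\begin{proof}
Take a minimizing sequence $K_j$, dilated so that $\min_{\sn}h_{K_j}=1$.
Then $B\subset K_j$, and by Lemma~\ref{greedy},
\[
\eps\log V(K_j)\le\Phi_\mu(K_j)+(1+\eps)\,n\log(2/\eps).
\]
Hence the volumes $V(K_j)$ are bounded. If $o\ne x\in K_j$, then $K_j$
contains the cone with apex $x$ and base $B\cap x^\perp$, whose volume is
a fixed positive multiple of $|x|$. So the $K_j$ are uniformly bounded. A
subsequence converges to an origin-symmetric convex body containing $B$,
and this body is a minimizer.
\end{proof}

\section{Existence of solutions}

\begin{lemma}\label{attained}
If $\mu$ is normalized and satisfies the subspace concentration
condition, then $\Phi_\mu$ attains its minimum on $\Ke$.
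\end{lemma}

\begin{proof}
We use induction on $n$. Theorem~\ref{strictmin} applies whenever
\eqref{strict} holds, and in particular when $n=1$. So we may assume that
$\mu$ is concentrated on two complementary proper subspaces $\xi$ and
$\xi'$, with $\mu(\xi)=\dim\xi$ and $\mu(\xi')=\dim\xi'$.

The restriction $\mu_\xi$ of $\mu$ to $\xi\cap\sn$ is normalized in
$\xi$, and it inherits the inequalities $\mu(\eta)\le\dim\eta$. If
equality holds for a proper subspace $\eta$ of $\xi$, then $\mu$ is
concentrated on $\eta\cup\eta'$ for some complement $\eta'$ of $\eta$ in
$\rn$. Then $\eta'\cap\xi$ is a complement of $\eta$ in $\xi$, and
$\mu_\xi$ is concentrated on $\eta\cup(\eta'\cap\xi)$. Thus $\mu_\xi$
satisfies the subspace concentration condition in $\xi$, and likewise
$\mu_{\xi'}$ does in $\xi'$. By induction, $\Phi_{\mu_\xi}$ and
$\Phi_{\mu_{\xi'}}$ have minimizers $C\subset\xi$ and $C'\subset\xi'$.

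Let $P$ and $P'$ be the orthogonal projections onto $\xi$ and $\xi'$. The
linear map $T=(P,P'):\rn\to\xi\times\xi'$ has kernel
$(\xi+\xi')^\perp=\{o\}$. It is therefore an isomorphism, and it
multiplies volumes by a constant $c>0$. For $L\in\Ke$ we have
$TL\subset PL\times P'L$, while $h_L=h_{PL}$ on $\xi$ and $h_L=h_{P'L}$
on $\xi'$. Hence
\[
\Phi_\mu(L)-\log c\ge\Phi_{\mu_\xi}(PL)+\Phi_{\mu_{\xi'}}(P'L)
\ge\Phi_{\mu_\xi}(C)+\Phi_{\mu_{\xi'}}(C').
\]
Both inequalities are equalities for $L=T^{-1}(C\times C')$, so this body
is a minimizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Theorem~\ref{necessity}. For sufficiency we may assume that
$\mu$ is normalized, since $V_{\lambda K}=\lambda^nV_K$. By
Lemma~\ref{attained}, $\Phi_\mu$ has a minimizer $K\in\Ke$, which we
dilate so that $V(K)=n$. Lemma~\ref{euler} gives $V_K=\mu$.
\end{proof}

\end{document}
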